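\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Scaling Invariant Blowup Criteria in Terms of the Shear\\ for Compressible Flows with Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Li and Xin showed that a strong solution of the three-dimensional isentropic compressible Navier-Stokes equations persists while its deformation tensor belongs to $L^1_tL^\infty_x$. We show that, for the Cauchy problem, this is the endpoint of a full scaling invariant family of criteria, and that only the trace-free part of the tensor matters. The solution persists while that part belongs to $L^s_tL^{q,\infty}_x$, where $\frac1s+\frac{3(\gamma+1)}{2\gamma q}=1$ and $1\le s<\infty$; for $s=\infty$ smallness suffices. The case $s=1$ is also proved under Dirichlet and Navier-slip boundary conditions, in a BMO form. No a priori bound is imposed on the density or on the divergence of the velocity. All physical viscosities, all $\gamma>1$ and initial vacuum are allowed.
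\end{abstract}

\section{Introduction}

We study the isentropic compressible Navier-Stokes equations in a domain $\Omega\subset\R^3$,
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)-\mu\Delta u-(\mu+\lambda)\nabla\dv u+\nabla P=0,
\end{aligned}\right.
\end{equation}
for the density $\rho\ge0$ and the velocity $u$, with initial data $(\rho_0,u_0)$. The pressure and the constant viscosities satisfy
\[
P=a\rho^\gamma,\qquad a>0,\quad\gamma>1,\qquad \mu>0,\quad 2\mu+3\lambda\ge0 .
\]
Three settings are considered:

\smallskip
(C) Cauchy problem: $\Omega=\R^3$, and $\rho,u$ vanish at infinity;

(D) Dirichlet problem: $\Omega$ is bounded and smooth, and $u=0$ on $\partial\Omega$;

(S) Navier-slip problem: $\Omega$ is bounded and smooth, and $u\cdot n=0$, $\curl u\times n=0$ on $\partial\Omega$, where $n$ is the outer unit normal.

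\smallskip\noindent
The deformation tensor and its trace-free part, the shear, are
\[
\D(u)=\tfrac12(\nabla u+\nabla u^t),\qquad \D_0(u)=\D(u)-\tfrac13(\dv u)I .
\]

Global solutions of \eqref{ns} are known near equilibrium \cite{MN,Hoff}, and in the weak sense for large data when $\gamma>3/2$ \cite{Lions,FNP}. On the other hand, smooth solutions can break down \cite{Xin}, and Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} constructed solutions whose density becomes infinite in finite time. It is therefore natural to ask which quantities must grow at a singularity.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\|Q\|_{p,\infty}=\sup_{\theta>0}\theta|\{|Q|>\theta\}|^{1/p}$, with $L^{\infty,\infty}=L^\infty$. The symbol $[Q]_{BMO}$ denotes the supremum of the mean oscillations of $Q$ over balls contained in $\Omega$. Let $\V$ be the space of vector fields $\phi\in L^6$ with $\nabla\phi\in L^2$ such that, on $\partial\Omega$, $\phi=0$ in case (D) and $\phi\cdot n=0$ in case (S). Fix $q_0\in(3,6]$.

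\begin{definition}
A pair $(\rho,u)$ is a strong solution on $[0,T]$ if it satisfies the boundary conditions, solves \eqref{ns} almost everywhere, and
\begin{gather*}
0\le\rho\in C([0,T];L^1\cap H^1\cap W^{1,q_0}),\quad \rho_t\in C([0,T];L^2\cap L^{q_0}),\quad u\in C([0,T];\V),\\
\nabla^2u\in C([0,T];L^2)\cap L^2(0,T;L^{q_0}),\quad u_t\in L^2(0,T;\V),\quad\sqrt\rho\,u_t\in L^\infty(0,T;L^2).
\end{gather*}
\end{definition}

Our starting point is the local theory of Cho, Choe and Kim \cite{CCK}, in the form recalled in \cite{HLX}, together with the main theorem of Huang, Li and Xin \cite{HLX}.

\begin{theorem}[\cite{CCK,HLX}]\label{t0}
Let $0\le\rho_0\in L^1\cap H^1\cap W^{1,q_0}$, $\rho_0\not\equiv0$. Let $u_0\in\V$ satisfy the boundary conditions, $\nabla^2u_0\in L^2$, and
\[
-\mu\Delta u_0-(\mu+\lambda)\nabla\dv u_0+\nabla P(\rho_0)=\sqrt{\rho_0}\,g_0\quad\text{for some }g_0\in L^2.
\]
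In each of the cases (C), (D), (S) there is a unique strong solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then
\begin{equation}\label{hlx}
\int_0^{T^*}\|\D(u)\|_\infty\,dt=\infty .
\end{equation}
\end{theorem}

Many variants of \eqref{hlx} have been found. Huang, Li and Xin \cite{HLX2} proved that a bound on $\rho$ together with a Serrin condition on $\sqrt\rho\,u$ prevents blowup. The bound on $\rho$ is enough by itself if $\lambda<7\mu$ (Sun, Wang and Zhang \cite{SWZ}), and even if $\lambda<29\mu/3$ (Wen and Zhu \cite{WZ}). For arbitrary viscosities, Du and Wang \cite{DW} require $\dv u\in L^2_tL^\infty_x$. Choe and Yang \cite{CY} require, on the torus, $\dv u\in L^\infty_tL^3_x$ and $\rho\in L^\infty_tL^\beta_x$ with $\beta$ large. Closest to the present work, Xu and Zhang \cite{XZ} assume $\dv u\in L^1_tL^\infty_x$ and that the vorticity, or $\D_0(u)$, belongs to $L^s_tL^q_x$ with $2/s+3/q\le2$ (with $q=\infty$ in case (S)). This is the range of Beir\~ao da Veiga \cite{BdV} for incompressible fluids.

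In all these results the hypotheses contain, or immediately give, a bound on the density. A condition $\nabla u\in L^s_tL^q_x$ with $q<\infty$ gives no such bound through the continuity equation. The exponents to be expected for such a condition are those of the scaling of \eqref{ns}, see Lei and Xin \cite{LX}. Put
\[
\sigma=\frac{2\gamma}{\gamma+1}\in(1,2),\qquad q_*=\frac3\sigma=\frac{3(\gamma+1)}{2\gamma}\in\Big(\frac32,3\Big),\qquad m=\gamma q_*=\frac{3(\gamma+1)}2 .
\]
For $\ell>0$ the system is invariant under
\begin{equation}\label{scale}
(\rho,u)(x,t)\ \mapsto\ \big(\ell^{3/m}\rho,\ \ell^{\sigma-1}u\big)(\ell x,\ell^\sigma t).
\end{equation}
This preserves the norm of $\nabla u$ in $L^s_tL^q_x$ exactly when $1/s+q_*/q=1$. Our main result is that every exponent on this line gives a criterion. From now on $(\rho,u)$ is the solution of Theorem \ref{t0}.

\begin{theorem}\label{t1}
In case (C), suppose that $T^*<\infty$. Then
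\begin{equation}\label{main}
\int_0^{T^*}\|\D_0(u)\|_{q,\infty}^s\,dt=\infty\qquad\text{whenever}\quad \frac1s+\frac{3(\gamma+1)}{2\gamma q}=1,\quad q_*<q\le\infty .
\end{equation}
\end{theorem}

For $q<\infty$ this follows from a stronger statement, which also covers $q=q_*$.

\begin{theorem}\label{t2}
There is $\ep_0=\ep_0(\mu,\lambda,a,\gamma)>0$ with the following property. In case (C), if $T^*<\infty$, then for every nonnegative $f\in L^1(0,T^*)$,
\[
\operatorname*{ess\,sup}_{0<t<T^*}\big\|(|\nabla u(t)|-f(t))_+\big\|_{q_*,\infty}>\ep_0 .
\]
In particular, $\limsup_{t\to T^*}\|\nabla u(t)\|_{q_*,\infty}\ge\ep_0$.
\end{theorem}

At the other endpoint we treat all three boundary conditions.

\begin{theorem}\label{t3}
Suppose that $T^*<\infty$. In cases (C) and (S),
\[
\int_0^{T^*}[\D_0(u)]_{BMO}\,dt=\infty .
\]
In case (D),
\[
\int_0^{T^*}\big([\D_0(u)]_{BMO}+\|\D_0(u)\|_{L^\infty(\partial\Omega)}\big)\,dt=\infty .
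\]
Thus $\int_0^{T^*}\|\D_0(u)\|_\infty\,dt=\infty$ in all three cases.
\end{theorem}

\begin{remark}
Theorem \ref{t3} strengthens \eqref{hlx} in every setting of \cite{HLX}. It also removes the assumption on $\dv u$ from the shear criterion of \cite{XZ} at $q=\infty$. For $q<\infty$, Theorem \ref{t1} and the criteria that assume a bounded density do not contain one another. As an example, \eqref{main} shows that $\D_0(u)\in L^{2\gamma/(\gamma-1)}_tL^3_x$ alone prevents blowup.
\end{remark}

\begin{remark}
The incompressible range should not be expected without a density bound. The solutions of \cite{MRRS} follow a self-similar profile on the length scale $(T^*-t)^{1/r}$, with $\sigma<r<2$. Near the singular point the gradient of such a profile lies in $L^s_tL^q_x$ when $1/s+3/(rq)>1$, which includes the line $2/s+3/q=2$, $q<\infty$. Moreover, $r-\sigma$ becomes arbitrarily small as $\gamma\uparrow1+2/\sqrt3$. This suggests that the line in \eqref{main} is optimal, but we do not claim a proof of optimality.
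\end{remark}

\begin{remark}
For $q<\infty$ we treat only the Cauchy problem. We also do not decide whether $\dv u\in L^1_tL^\infty_x$ alone prevents blowup for all viscosities in the presence of vacuum.
\end{remark}

Let us describe the analysis. The main step is to derive from the hypothesis on $\nabla u$ that the large values of $\rho$ are small in the critical space $L^{m,\infty}$. If they were not, we would find after rescaling a dense set of particles that moves almost rigidly through lighter fluid. We show that its own pressure makes this impossible. As in the pressure estimates of Lions \cite{Lions}, we test the momentum equation with a field whose divergence is concentrated on the dense set.

Two obstacles are specific to our situation. First, a bound on $\nabla u$ says nothing about the common acceleration of the particles, and such an acceleration can balance a pressure gradient. We therefore use a test field that is orthogonal to the density, on a ball in which the dense set is so dilute that the necessary correction is small. Second, $f$ is only integrable, whereas the kinetic terms are quadratic in $f$. We remove these terms by transporting the test field along a Lipschitz truncation \cite{AF} of $u$. The almost rigid motion is obtained by the method of Crippa and De Lellis \cite{CD}. Once the density is controlled, Hoff's estimate for the material derivative \cite{Hoff} can be closed in a scaling invariant form.

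Theorems \ref{t1} and \ref{t2} are proved in Section 2, except for the case $q=\infty$. That case is part of Theorem \ref{t3}, which is proved in Section 3.

\section{Proof of Theorems \ref{t1} and \ref{t2}}

We write $\dot Q=D_tQ=Q_t+u\cdot\nabla Q$ and
\[
\nu=2\mu+\lambda,\qquad G=\nu\dv u-P,\qquad\omega=\curl u,
\]
so that $\rho\dot u=\nabla G-\mu\curl\omega$. Set $\iota=1$ in case (S) and $\iota=0$ otherwise. Assume that $T^*<\infty$. Conservation of mass and the energy identity give
\begin{equation}\label{energy}
\sup_{t<T^*}\big(\|\rho\|_1+\|\rho\|_\gamma+\|\sqrt\rho\,u\|_2\big)+\int_0^{T^*}\|\nabla u\|_2^2\,dt<\infty .
\end{equation}
For the last term we used that, uniformly in $t$,
\begin{equation}\label{coer}
\|\phi\|_6^2+\|\nabla\phi\|_2^2\le C\Big(\|\dv\phi\|_2^2+\|\curl\phi\|_2^2+\iota\int\rho|\phi|^2dx\Big),\qquad\phi\in\V .
\end{equation}
This is standard in cases (C) and (D). In case (S) one has $\|\phi\|_{H^1}\le C(\|\dv\phi\|_2+\|\curl\phi\|_2+\|\phi\|_2)$ by \cite{BB}. If \eqref{coer} failed, compactness would give a nonzero harmonic field $\phi$ and a weak $L^\gamma$ limit $\bar\rho\not\equiv0$ of densities with $\int\bar\rho\min(|\phi|,1)^2dx=0$. This is impossible, since the zero set of $\phi$ has measure zero.

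To prove Theorem \ref{t2} we suppose, in case (C), that
\begin{equation}\label{hyp}
|\nabla u|\le f(t)+h(x,t),\qquad 0\le f\in L^1(0,T^*),\qquad\|h(t)\|_{q_*,\infty}\le\ep_0\quad\text{for a.e. }t,
\end{equation}
and we derive a contradiction. The following lemma is the key.

\begin{lemma}\label{key}
For each $\delta>0$ there is $\eta=\eta(\delta,\mu,\lambda,a,\gamma)>0$ such that no strong solution on $\R^3\times[0,1]$ has both of the following properties:

(i) $|\nabla u|\le f(t)+h(x,t)$, where $f\ge0$, $\int_0^1f\,dt\le\eta$ and $\|h(t)\|_{q_*,\infty}\le\eta$ for a.e.\ $t$;

(ii) for some $\Lambda\ge\delta$, the function $\varrho=\rho/\Lambda$ satisfies $|\{\varrho(\cdot,1)>1\}|=1$ and
\[
|\{\varrho(\cdot,t)>\theta\}|\le2\max(\theta^{-m},\theta^{-m-1})\qquad\text{for all }\theta>0,\ t\in[0,1].
\]
\end{lemma}

\pf Suppose that (i) and (ii) hold. We use small parameters $\zeta,\kappa,\eta$, which will be fixed in this order. Constants depend only on $\mu,\lambda,a,\gamma$ and on the parameters shown as subscripts. We first replace $f$ by $f+\eta$ and then $h$ by $(|\nabla u|-f)_+$. For a.e.\ $t$ the function $h(\cdot,t)$ is then bounded and uniformly continuous. Hence its Hardy-Littlewood maximal function $g=Mh$ is continuous in $x$, with $h\le g$ and $\|g\|_{q_*,\infty}\le C\eta$. The usual pointwise inequality for Sobolev functions gives
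\begin{equation}\label{pw}
|u(x,t)-u(x',t)|\le C|x-x'|\big(f(t)+g(x,t)+g(x',t)\big).
\end{equation}

\smallskip{\it Step 1: splitting the velocity.} Let $p_*=3/(\sigma-1)$. Then $p_*>3$ and $3/m+3/p_*=1$. We claim that $u=v+w$, where
\begin{equation}\label{split}
\|\nabla v(t)\|_\infty\le Cf(t),\qquad\|w(t)\|_{p_*,\infty}\le C\eta,
\end{equation}
and $v$ and each of its space derivatives are bounded on $\R^3\times[0,1]$.

By \eqref{pw}, $u(t)$ is $Cf(t)$-Lipschitz on the open set $\{g<f\}$, whose complement has finite measure. Let $v_0(t)$ be the componentwise McShane extension from this set. It is jointly measurable, because the infimum defining it can be taken over rational points. The function $w_0=u-v_0$ vanishes on $\{g<f\}$, and $|\nabla w_0|\le Cf+h\le Cg$ elsewhere. The Sobolev inequality in weak spaces gives $\|w_0\|_{p_*,\infty}\le C\eta$. Now let $\varphi_\epsilon$ be a mollifier in $x$, and put
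\[
v=v_0*\varphi_\epsilon=u*\varphi_\epsilon-w_0*\varphi_\epsilon,\qquad w=(u-u*\varphi_\epsilon)+w_0*\varphi_\epsilon .
\]
As $\epsilon\to0$, $u-u*\varphi_\epsilon\to0$ in $L^2\cap L^\infty$ uniformly in $t$. The claim follows for small $\epsilon$.

\smallskip{\it Step 2: particles that move almost rigidly.} Let $X(\alpha,t)$ be the flow of $u$ with $X(\alpha,1)=\alpha$. Put
\[
E=\{\varrho(\cdot,1)>1\},\qquad\Gamma(\alpha,t)=\int_t^1g(X(\alpha,\tau),\tau)\,d\tau .
\]
Since $|\dv u|\le C(f+g)$, we have $|\log\det\nabla X|\le C(\eta+\Gamma)$. So the set $E_t=E\cap\{\Gamma(\cdot,t)<1\}$ satisfies $|X(E_t,t)|\le C$, and
\[
\int_E\min(\Gamma(\alpha,0),1)\,d\alpha=\int_0^1\!\!\int_{E_t}g(X(\alpha,t),t)\,d\alpha\,dt\le C\int_0^1\!\!\int_{X(E_t,t)}g\,dx\,dt\le C\eta .
\]
Hence $\Gamma(\cdot,0)\le C\eta$ on a set $A\subset E$ with $|A|\ge1/2$. For small $\eta$, \eqref{pw} and Gronwall's inequality give, for $\alpha,\alpha'\in A$ and $t\in[0,1]$,
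\begin{equation}\label{rigid}
\begin{gathered}
|X(\alpha,t)-X(\alpha',t)-(\alpha-\alpha')|\le C\eta|\alpha-\alpha'|,\\
\tfrac12\le\det\nabla X(\alpha,t)\le2,\qquad\varrho(X(\alpha,t),t)\ge\tfrac12 .
\end{gathered}
\end{equation}

\smallskip{\it Step 3: a ball in which these particles are dilute.} Fix $k$ with $\max(3,3\gamma/2)<k<m$, and set
\[
F=\min(\varrho^{m+2},\varrho^k)+(h/\eta)^{3/2}1_{\{h>\eta\}}+|w/\eta|^31_{\{|w|>\eta\}} .
\]
By (i), (ii) and \eqref{split}, $\int F\,dx\le C$ for a.e.\ $t$. For each density point $\alpha\in A$, let $r(\alpha)$ be the largest radius with $|A\cap B(\alpha,r)|=\kappa|B(\alpha,r)|$. Then $r(\alpha)\le C\kappa^{-1/3}$.

Vitali's lemma provides disjoint balls $B(\alpha_i,100r_i)$, $r_i=r(\alpha_i)$, whose fivefold dilates cover almost all of $A$. By the maximality of $r_i$,
\[
\tfrac12\le\sum_i|A\cap B(\alpha_i,500r_i)|\le C\kappa\sum_ir_i^3 .
\]
By \eqref{rigid}, the balls $B(X(\alpha_i,t),50r_i)$ are disjoint for each $t$. Summing the integrals of $F$ over them, we find an index $i$ such that
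\begin{equation}\label{good}
\int_0^1\av F_1\,dt\le C\kappa .
\end{equation}
Here and below
\[
r=r_i,\qquad B_t=B(X(\alpha_i,t),50r),\qquad \av Q_p=\Big(\frac1{|B_t|}\int_{B_t}|Q|^pdx\Big)^{1/p}.
\]
From \eqref{good} we get
\begin{equation}\label{avg}
\int_0^1\big(\av\varrho_k^k+\av{h/\eta}_{3/2}^{3/2}+\av{w/\eta}_3^3\big)\,dt\le C .
\end{equation}
Furthermore, (ii) and \eqref{split} give $\av\varrho_k\le1+Cr^{-3/m}$ and $\av w_3\le C\eta r^{-3/p_*}$ for a.e.\ $t$. Since $r\le C_\kappa$ and $3/m+3/p_*=1$,
\begin{equation}\label{sup}
r\av\varrho_k\av w_3\le C_\kappa\eta,\qquad r^2\av\varrho_k\le C_\kappa .
\end{equation}

\smallskip{\it Step 4: the test field.} Let $Y$ solve $Y_t+v\cdot\nabla Y=0$, $Y(x,1)=x$. Then $Y(\cdot,t)$ is a smooth diffeomorphism and $|\nabla Y-I|\le C\eta$. For a function $Q(y,t)$ we write $\widetilde Q(x,t)=Q(Y(x,t),t)$. Define $\hat w$ by $\hat w(Y,t)=D_tY=(\nabla Y)w$. Then $D_t\widetilde Q$ is the composition of $Q_t+\hat w\cdot\nabla Q$ with $Y$. The point is that $v$ does not appear in this expression.

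Let $A_0=A\cap B(\alpha_i,r)$. Let $b(\cdot,t)$ be the density of the image of the probability measure $|A_0|^{-1}1_{A_0}d\alpha$ under $\alpha\mapsto Y(X(\alpha,t),t)$, and let $z(t)=\int yb\,dy$. By \eqref{rigid},
\[
0\le b\le C\kappa^{-1}r^{-3},\qquad b_t+\dv(b\hat w)=0,\qquad z'=\int b\hat w\,dy .
\]
The support of $b$ lies within distance $2r$ of $Y(X(\alpha_i,t),t)$, and hence within distance $4r$ of $z$.

Fix a smooth function $0\le\chi\le1$, supported in $B(0,1)$ and equal to $1$ on $B(0,1/2)$. Fix an integer $N\ge2$ with $1+N(\gamma-1)\ge m+2$. Put
\[
\mathcal K(y)=\frac{y\,\chi(y/r)}{4\pi|y|^3},\qquad V=\mathcal K*b,\qquad\phi(y,t)=\chi\Big(\frac{y-z(t)}{10r}\Big)^N .
\]
Then $\phi=1$ on the support of $V$, $\widetilde\phi$ is supported in $B_t$, and $|\nabla\phi|\le Cr^{-1}\phi^{1-1/N}$. Also $\dv V=b-\psi*b$ for a function $\psi$ with $|\psi|\le Cr^{-3}$. The bounds on $b$ and the Calder\'on-Zygmund theorem give
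\begin{equation}\label{Vb}
\|V\|_1\le Cr,\qquad\|V\|_\infty\le C\kappa^{-2/3}r^{-2},\qquad\|\nabla V\|_j\le C_{\kappa,j}r^{-3+3/j}\quad(1<j<\infty).
\end{equation}
Finally, define
\[
\mathcal M(t)=\int\varrho\widetilde\phi\,dx>0,\qquad \overline V(t)=\frac1{\mathcal M}\int\varrho\widetilde V\,dx,\qquad W=\widetilde V-\overline V\widetilde\phi .
\]
By construction,
\begin{equation}\label{orth}
\int\varrho W\,dx=0,\qquad|\overline V|\le\|V\|_\infty,\qquad |W|\le C_\kappa r^{-2},\qquad\av{\nabla W}_3\le C_\kappa r^{-3}.
\end{equation}
Since $V_t=-\sum_j\partial_j\mathcal K*(b\hat w_j)$, the functions $W$, $\nabla W$ and $W_t$ belong to $L^\infty(0,1;L^j)$ for $1<j<\infty$. So $W$ is an admissible test field, and
\begin{equation}\label{mom}
\frac d{dt}\int\rho u\cdot W-\int\rho u\cdot D_tW=\int P\dv W-\int\big(\mu\nabla u:\nabla W+(\mu+\lambda)\dv u\dv W\big).
\end{equation}

\smallskip{\it Step 5: the viscous and inertial terms.} The last integral in \eqref{mom} is bounded by $C_\kappa(f+\av h_{3/2})$. By \eqref{avg}, its integral in time is at most $C_\kappa\eta$.

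Write $D_tW=R-\overline V{}'\widetilde\phi$, where $R=D_t\widetilde V-\overline VD_t\widetilde\phi$. Define $p$ by $1/k+2/p=1$, so that $2<p<3$. We have $\|V_t\|_3\le C\|b\hat w\|_3$ and $|z'|\le C_\kappa\av w_3$. Together with \eqref{Vb} and $|\nabla\phi|\le Cr^{-1}\phi^{1/2}$, this gives
\[
|R|\le\widetilde\phi^{1/2}R_1,\qquad\av{R_1}_p\le C_\kappa r^{-3}\av w_3,
\]
for a function $R_1$ supported in $B_t$. Differentiating the first identity in \eqref{orth}, we get $\int\varrho D_tW\,dx=0$. Hence
\[
|\overline V{}'|=\frac1{\mathcal M}\Big|\int\varrho R\,dx\Big|\le\mathcal M^{-1/2}\Big(\int\varrho R_1^2\,dx\Big)^{1/2}.
\]
Since $\varrho$ is orthogonal to $W$ and to $D_tW$, we may replace $u$ on the left of \eqref{mom} by $u-u_*$, where $u_*(t)=v(X(\alpha_i,t),t)$. On $B_t$ we have $|u-u_*|\le Crf+|w|$. Therefore
\begin{align*}
\Big|\int\varrho u\cdot D_tW\Big|&\le2\Big(\int_{B_t}\varrho|u-u_*|^2\Big)^{1/2}\Big(\int\varrho R_1^2\Big)^{1/2}\le C_\kappa\av\varrho_k\big(rf+\av w_3\big)\av w_3,\\
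\Big|\int\varrho u\cdot W\Big|&\le C_\kappa r\av\varrho_k\big(rf+\av w_3\big).
\end{align*}
By \eqref{avg} and $1/k+2/3<1$, we have $\int_0^1\av\varrho_k\av w_3^2\,dt\le C\eta^2$. The other three terms are controlled by \eqref{sup}. So both right-hand sides have time integral at most $C_\kappa\eta$. Multiplying \eqref{mom} by $t(1-t)$ and integrating, we obtain
\begin{equation}\label{upper}
a\Lambda^\gamma\int_0^1t(1-t)\int\varrho^\gamma\dv W\,dx\,dt\le C_\kappa\eta(1+\Lambda).
\end{equation}

\smallskip{\it Step 6: the pressure term.} Since $|\nabla Y-I|\le C\eta$,
\[
\dv W=\widetilde b-\widetilde{\psi*b}-\overline V\cdot\widetilde{\nabla\phi}+R_2,\qquad\av{R_2}_3\le C_\kappa\eta r^{-3}.
\]
By \eqref{rigid}, $\int\varrho^\gamma\widetilde b\,dx\ge2^{-\gamma-1}$. For $0<\zeta<1$ we have
\begin{equation}\label{young}
\varrho^\gamma\le\zeta+C_\zeta F,\qquad\varrho^\gamma\widetilde\phi^{\,1-1/N}\le\zeta\varrho\widetilde\phi+C_\zeta F .
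\end{equation}
The first inequality holds because $\gamma\le k$. The second is clear where $\varrho^{\gamma-1}\le\zeta\widetilde\phi^{1/N}$. Elsewhere its left side is at most $\min(\varrho^\gamma,\zeta^{1-N}\varrho^{1+N(\gamma-1)})\le\zeta^{1-N}F$, by the choice of $N$.

The first inequality in \eqref{young} gives
\[
\int\varrho^\gamma|\widetilde{\psi*b}|\,dx\le C\zeta+C_\zeta\av F_1 .
\]
Next, $\varrho\le1+F$ and \eqref{Vb} give $\mathcal M|\overline V|\le Cr(1+\kappa^{-2/3}\av F_1)$. Using also $|\overline V|\le C\kappa^{-2/3}r^{-2}$ and the second inequality in \eqref{young}, we find
\[
|\overline V|\int\varrho^\gamma|\widetilde{\nabla\phi}|\,dx\le\frac{|\overline V|}r\big(C\zeta\mathcal M+C_\zeta r^3\av F_1\big)\le C\zeta+C_\zeta\kappa^{-2/3}\av F_1 .
\]
Lastly, $\int\varrho^\gamma|R_2|\,dx\le C_\kappa\eta\av\varrho_k^\gamma$, because $3\gamma/2\le k$. By \eqref{good} and \eqref{avg},
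\[
\int_0^1t(1-t)\int\varrho^\gamma\dv W\,dx\,dt\ge\frac{2^{-\gamma}}{12}-C\zeta-C_\zeta\kappa^{1/3}-C_\kappa\eta .
\]
Choose $\zeta$, then $\kappa$, then $\eta$, so that the right side is at least $2^{-\gamma}/24$. Since $(1+\Lambda)\Lambda^{-\gamma}\le(1+\delta)\delta^{-\gamma}$, this contradicts \eqref{upper} once $\eta$ is small enough in terms of $\delta$. \qed

We now apply Lemma \ref{key} at the first level at which a suitable bound on the distribution function of $\rho$ fails.

\begin{lemma}\label{dens}
Let $\delta>0$, and assume \eqref{hyp} with $\ep_0\le\eta(\delta)$. Then there is $\theta_0<\infty$ such that
\[
\sup_{t<T^*}\|\rho1_{\{\rho>\theta_0\}}\|_{m,\infty}\le2\delta .
\]
\end{lemma}

\pf For $T<T^*$, let $K(T)\ge0$ be the least constant such that
\begin{equation}\label{bar}
|\{\rho(t)>\theta\}|\le\delta^m\theta^{-m}+K(T)\theta^{-m-1}\qquad(\theta>0,\ 0\le t\le T).
\end{equation}
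It is finite, since $\rho$ is bounded in $L^1\cap L^\infty$ on $[0,T]$. If $K(T)\le K$ for all $T<T^*$, the lemma holds with $\theta_0=1+K\delta^{-m}$.

Otherwise $K_j=K(T_j)\to\infty$ along a sequence. There are then $t_j\le T_j$ and $\theta_j>0$ with
\[
\ell_j^3:=|\{\rho(t_j)>\theta_j\}|\ge\delta^m\theta_j^{-m}+\tfrac12K_j\theta_j^{-m-1}.
\]
Since $\ell_j^3\le\|\rho_0\|_1/\theta_j$, it follows that $\theta_j\to\infty$ and $\ell_j\to0$. As $\rho$ is bounded on compact subintervals of $[0,T^*)$, we also have $t_j\to T^*$. By \eqref{bar},
\[
|\{\rho(t)>\theta\theta_j\}|\le2\ell_j^3\max(\theta^{-m},\theta^{-m-1})\qquad(\theta>0,\ t\le t_j).
\]
Apply \eqref{scale} with $\ell=\ell_j$ and a time translation, so that $[t_j-\ell_j^\sigma,t_j]$ becomes $[0,1]$. The new solution satisfies (ii) of Lemma \ref{key} with $\Lambda=\ell_j^{3/m}\theta_j\ge\delta$. The quantities $\|h\|_{q_*,\infty}$ and $\int f\,dt$ are scaling invariant, and $\int_{t_j-\ell_j^\sigma}^{t_j}f\,dt\to0$. So (i) also holds for large $j$, which is a contradiction. \qed

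The next lemma is a version of Hoff's estimate \cite{Hoff}. We prove it for all three boundary conditions, since it is needed again in Section 3. In case (S), extend $n$ smoothly to $\overline\Omega$ and put $\Theta(\phi,\psi)=-(\phi_i\,\partial_in_j\,\psi_j)\,n$; a correction of this kind was used by Cai and Li \cite{CL}. In the other cases put $\Theta=0$. Set
\[
\xi=\dot u-\Theta(u,u),\qquad\E(t)=\int\big(\rho|\xi|^2+\iota\rho|u|^4+|\nabla u|^3\big)\,dx .
\]

\begin{lemma}\label{hoff}
In each of the cases (C), (D), (S), we have $\xi\in\V$ for a.e.\ $t$, and
\begin{equation}\label{hf}
\E'+c\|\nabla\xi\|_2^2\le C\big(\|\nabla u\|_4^4+\|P\|_4^4\big)+C\iota(1+\|u\|_\infty)\E .
\end{equation}
In case (C) the positive constants $c,C$ depend only on $\mu,\lambda,\gamma$.
\end{lemma}

\pf Let $(\nabla u)_{ij}=\partial_ju_i$ and $\T=GI+\mu(\nabla u-\nabla u^t)$. The momentum equation and the boundary conditions give
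\begin{equation}\label{weak}
\int\rho\dot u\cdot\phi\,dx+\int\T:\nabla\phi\,dx=0,\qquad\phi\in\V .
\end{equation}
If $\phi\in\V$ and $\nabla^2\phi\in L^2$, then $u\cdot\nabla\phi-\Theta(u,\phi)\in\V$. In case (S) this follows from $u\cdot\nabla(\phi\cdot n)=0$ on $\partial\Omega$. In particular $\xi\in\V$.

Differentiate \eqref{weak} in time for a fixed smooth $\phi$. Use the transport formula, the identity $(u\cdot\nabla)\nabla\phi=\nabla(u\cdot\nabla\phi)-\nabla\phi\nabla u$, and \eqref{weak} with the test field $u\cdot\nabla\phi-\Theta(u,\phi)$. The result is
\begin{align*}
\frac d{dt}\int\rho\xi\cdot\phi-\int\rho\xi\cdot(u\cdot\nabla\phi)={}&-\int(\dot\T+\T\dv u):\nabla\phi+\int\T:\big(\nabla\phi\nabla u-\nabla\Theta(u,\phi)\big)\\
&-\int\rho\big(\dot u\cdot\Theta(u,\phi)+D_t\Theta(u,u)\cdot\phi\big).
\end{align*}
For $T<T^*$, this shows that $(\rho\xi)_t\in L^2(0,T;\V')$, while $\xi\in L^2(0,T;\V)$. By mollification in time we may therefore take $\phi=\xi$, and the left side becomes $\frac12\frac d{dt}\int\rho|\xi|^2$. Since $\dot P=-\gamma P\dv u$,
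\[
\dot\T=\nu(\dv\dot u)I+\mu(\nabla\dot u-\nabla\dot u^t)+O\big(|\nabla u|^2+P|\nabla u|\big).
\]
In case (S), Poincar\'e's inequality for tangential fields gives
\[
\|\nabla\Theta(u,u)\|_2\le C\|\nabla u\|_4^2,\qquad\|\nabla\Theta(u,\xi)\|_{4/3}\le C\|\nabla u\|_4\|\nabla\xi\|_2,
\]
and we have $|D_t\Theta(u,u)|\le C|u|(|\xi|+|u|^2)$. It follows that
\begin{multline*}
\frac12\frac d{dt}\int\rho|\xi|^2+\nu\|\dv\xi\|_2^2+\mu\|\curl\xi\|_2^2\\
\le C\big(\|\nabla u\|_4^2+\|P\|_4^2\big)\|\nabla\xi\|_2+C\iota\|u\|_\infty\E .
\end{multline*}
Moreover, $D_t\nabla u=\nabla\dot u-(\nabla u)^2$ and $D_t|u|^4=4|u|^2u\cdot\dot u$ give
\[
\frac d{dt}\int|\nabla u|^3\le C\|\nabla u\|_4^2\|\nabla\xi\|_2+C\|\nabla u\|_4^4,\qquad\iota\frac d{dt}\int\rho|u|^4\le C\iota\|u\|_\infty\E .
\]
Adding these inequalities and using \eqref{coer} and Young's inequality, we obtain \eqref{hf}. \qed

\begin{lemma}\label{close}
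There is $\ep_0=\ep_0(\mu,\lambda,a,\gamma)>0$ such that, in case (C), \eqref{hyp} implies
\begin{equation}\label{cl}
\sup_{t<T^*}\big(\E+\|P\|_3^3+\|\rho\|_\infty\big)+\int_0^{T^*}\big(\|\nabla\dot u\|_2^2+\|(G,\omega)\|_\infty\big)\,dt<\infty .
\end{equation}
\end{lemma}

\pf Let $\delta\in(0,1)$ be a number to be fixed below, let $\ep_0=\min(1,\eta(\delta))$, and take $\theta_0$ from Lemma \ref{dens}. Write $Z=(G,\omega)$. For $1<j<\infty$ we have the elliptic estimates
\[
\|\nabla u\|_j\le C(\|Z\|_j+\|P\|_j),\qquad\|\nabla Z\|_j\le C\|\rho\dot u\|_j .
\]
The continuity equation gives
\[
\frac d{dt}\int P^3=-\frac{3\gamma-1}\nu\int P^3(P+G)\le-c\|P\|_4^4+C\|G\|_4^4 .
\]
Hence, for a large constant $C_1$, the function $\E_1=\E+C_1\|P\|_3^3$ satisfies
\begin{equation}\label{e1}
\E_1'+c\|\nabla\dot u\|_2^2\le C\|Z\|_4^4,\qquad\|Z\|_3^3\le C\E_1 .
\end{equation}

Let $L=C_2(f+\theta_0^\gamma)$ and $U=(|Z|-L)_+$. If $C_2$ is large, then $U\le C(h+\rho^\gamma1_{\{\rho>\theta_0\}})$. Since $m=\gamma q_*$, Lemma \ref{dens} gives $\|U\|_{q_*,\infty}\le C$, with $C$ independent of $\delta$ and $\theta_0$. Also $|Z|^4\le2L|Z|^3+16U^4$.

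Define $p\in(2,6)$ by $1/p=1/6+1/m$. We use the Gagliardo-Nirenberg inequality
\begin{equation}\label{gn}
\|U\|_4^2\le C\|U\|_{q_*,\infty}\|\nabla U\|_p .
\end{equation}
To verify it, optimize in $\ell$ the Hedberg-type bound $U\le C\ell^{-\sigma}\|U\|_{q_*,\infty}+C\ell M|\nabla U|$. This gives
\[
\|U\|_{p_1}\le C\|U\|_{q_*,\infty}^{1/(1+\sigma)}\|\nabla U\|_p^{\sigma/(1+\sigma)},\qquad p_1=\frac{6(1+\sigma)}{\sigma(5-2\sigma)}>4 .
\]
Interpolating between $L^{q_*,\infty}$ and $L^{p_1}$, with weight $(1+\sigma)/(2\sigma)$ on the latter, yields \eqref{gn}.

H\"older's inequality in Lorentz spaces, the embedding $\V\subset L^{6,2}$ and $p>2$ give
\[
\|\rho1_{\{\rho>\theta_0\}}\dot u\|_p\le C\delta\|\nabla\dot u\|_2 .
\]
Interpolation between $L^2$ and $L^6$ gives
\[
\|\rho1_{\{\rho\le\theta_0\}}\dot u\|_p\le\delta\|\nabla\dot u\|_2+C_{\delta,\theta_0}\|\sqrt\rho\,\dot u\|_2 .
\]
Since $|\nabla U|\le|\nabla Z|$, we conclude from \eqref{e1} and \eqref{gn} that
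\[
\E_1'+c\|\nabla\dot u\|_2^2\le C_3\delta^2\|\nabla\dot u\|_2^2+C_{\delta,\theta_0}(1+f)\E_1 .
\]
Here $c$ and $C_3$ depend only on $\mu,\lambda,a,\gamma$. Fix $\delta$ with $C_3\delta^2\le c/2$; this determines $\ep_0$. Gronwall's inequality then bounds $\sup\E_1$ and $\int_0^{T^*}\|\nabla\dot u\|_2^2\,dt$.

For the rest of this proof, constants may depend on the solution. We have
\begin{equation}\label{Zinf}
\|Z\|_\infty\le C\|Z\|_3^{1/3}\|\nabla Z\|_6^{2/3}\le C\big(\|\rho\|_\infty\|\nabla\dot u\|_2\big)^{2/3}.
\end{equation}
Let $t_0<T<T^*$ and $\bar\rho=\max_{t\le T}\|\rho(t)\|_\infty$, and suppose that $\bar\rho>2\max_{t\le t_0}\|\rho(t)\|_\infty$. Then, along some trajectory and during a subinterval of $[t_0,T]$, the density rises from $\bar\rho/2$ to $\bar\rho$ and stays above $\bar\rho/2$. On that subinterval, \eqref{Zinf} and Young's inequality give
\[
\nu D_t\log\rho=-P-G\le-a(\bar\rho/2)^\gamma+C(\bar\rho\|\nabla\dot u\|_2)^{2/3}\le C\|\nabla\dot u\|_2^{2\gamma/(3\gamma-2)} .
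\]
The last exponent is less than $2$ because $\gamma>1$. Hence $\nu\log2\le C\int_{t_0}^{T^*}(1+\|\nabla\dot u\|_2^2)\,dt$, with $C$ independent of $t_0$ and $T$. This is false for $t_0$ near $T^*$. So $\rho$ is bounded, and \eqref{Zinf} completes the proof of \eqref{cl}. \qed

It remains to pass to a Lipschitz bound on $u$. Put $\|Q\|_*=\|Q\|_2+[Q]_{BMO}$. We need two standard facts. For $0<\ell\le1$,
\begin{equation}\label{log}
\|Q\|_\infty\le C\|Q\|_*\log(2/\ell)+C\ell^{1-3/q_0}\|\nabla Q\|_{q_0}.
\end{equation}
For $\theta\ge\Phi\ge\|Q\|_*$, $\Phi>0$, and $j=2,3$,
\begin{equation}\label{jn}
|\{|Q|>\theta\}|\le Ce^{-c\theta/\Phi}\Phi^{-j}\|Q\|_j^j .
\end{equation}
The first follows from Morrey's inequality and a telescoping sum of averages. The second follows from the Calder\'on-Zygmund decomposition at height $\Phi$ and the John-Nirenberg inequality \cite{JN}. On a bounded smooth domain, $[Q]_{BMO}$ also controls the mean oscillation on the sets $\Omega\cap B$ with $B$ centered in $\overline\Omega$, by \cite{Jones}, so the same proofs apply.

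\begin{lemma}\label{lip}
In each of the cases (C), (D), (S), it is impossible that $T^*<\infty$ and
\[
\sup_{t<T^*}\|\rho\|_\infty+\int_0^{T^*}\big(\|\dot u\|_6+\|\nabla u\|_*\big)\,dt<\infty .
\]
\end{lemma}

\pf We use a logarithmic Gronwall argument, as in \cite{HLX2,SWZ}. Put $y=e+\|\nabla\rho\|_{q_0}$ and $\Psi=1+\|\dot u\|_6+\|\nabla u\|_*$, so that $\Psi\in L^1(0,T^*)$. Since $\rho$ is bounded in $L^1\cap L^\infty$, the elliptic estimate for the Lam\'e system gives
\[
\|\nabla^2u\|_{q_0}\le C\big(\|\rho\dot u\|_{q_0}+\|\nabla P\|_{q_0}+\|\nabla u\|_2\big)\le C(\Psi+y).
\]
Taking $\ell^{1-3/q_0}=1/y$ in \eqref{log}, we get $\|\nabla u\|_\infty\le C\Psi\log y$. The differentiated continuity equation now yields
\[
y'\le C\|\nabla u\|_\infty\,y+C\|\nabla^2u\|_{q_0}\le C\Psi\,y\log y .
\]
Thus $y$ is bounded and $\nabla u\in L^1(0,T^*;L^\infty)$. This contradicts \eqref{hlx}. \qed

\noindent{\it Proof of Theorem \ref{t2}.} Assume \eqref{hyp} with the $\ep_0$ of Lemma \ref{close}. Singular integrals map $L^\infty$ to BMO, so
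\[
\|\nabla u\|_*\le C\big(\|\nabla u\|_2+\|(G,\omega)\|_\infty+\|P\|_\infty\big).
\]
Therefore \eqref{energy} and \eqref{cl} contradict Lemma \ref{lip}. For the last assertion of the theorem, take $f=\|\nabla u\|_\infty1_{(0,t_0)}$ with $t_0$ close to $T^*$. \qed

\noindent{\it Proof of Theorem \ref{t1} for $q<\infty$.} The identities
\[
\Delta\dv u=\tfrac32\dv\dv\D_0(u),\qquad\Delta u=2\dv\D_0(u)-\tfrac13\nabla\dv u
\]
express $\nabla u$ as a singular integral of $\D_0(u)$. Hence $S(t):=\|\nabla u\|_{q,\infty}\le C\|\D_0(u)\|_{q,\infty}$. Suppose that the integral in \eqref{main} is finite. Since $s=q/(q-q_*)$, the function
\[
f=1+\big(S^q\ep_0^{-q_*}\big)^{1/(q-q_*)}
\]
is integrable on $(0,T^*)$. For every $\theta>0$,
\[
\theta^{q_*}|\{|\nabla u|>f+\theta\}|\le\theta^{q_*}S^q(f+\theta)^{-q}\le S^qf^{q_*-q}\le\ep_0^{q_*}.
\]
This contradicts Theorem \ref{t2}. \qed

\section{The endpoint criterion and bounded domains}

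We now prove Theorem \ref{t3}, treating the three boundary conditions together. Suppose that $T^*<\infty$ and that the relevant integral in the theorem is finite. The use of BMO follows Kozono and Taniuchi \cite{KT}, who treated incompressible flows. The additional task here is to bound the density.

\begin{lemma}\label{korn}
We have $\|\nabla u\|_*\le C([\D_0(u)]_{BMO}+\|\nabla u\|_2)$, with $C=C(\Omega)$.
\end{lemma}

\pf The trace-free Korn inequality \cite{Re,Dain} states that, on any ball $B\subset\R^3$,
\[
\inf_\pi\|\nabla(\phi-\pi)\|_{L^2(B)}\le C\|\D_0(\phi)\|_{L^2(B)},
\]
with $C$ independent of $B$. The infimum is over the conformal Killing fields, which are polynomials of degree at most two.

Let $B\subset\Omega$ and $\beta=[\D_0(u)]_{BMO}$. Apply this inequality to $u-(\D_0(u))_B\,x$, where $(\cdot)_B$ denotes the average over $B$, and use the John-Nirenberg inequality. We obtain an affine matrix function $\Pi_B$ with
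\begin{equation}\label{aff}
\|\nabla u-\Pi_B\|_{L^2(B)}\le C\beta|B|^{1/2}.
\end{equation}
There is $r_\Omega>0$ such that every ball $B\subset\Omega$ of radius $r\le r_\Omega$ lies in a ball of radius $r_\Omega$ contained in $\Omega$. So there are balls $B=B_0\subset B_1\subset\dots\subset B_J\subset\Omega$ of radii $2^jr$, with $r_\Omega/2<2^Jr\le r_\Omega$. By \eqref{aff},
\[
|\nabla\Pi_{B_j}-\nabla\Pi_{B_{j+1}}|\le\frac{C\beta}{2^jr},\qquad|\nabla\Pi_{B_J}|\le C(\beta+\|\nabla u\|_2).
\]
Summing, we get $r|\nabla\Pi_B|\le C(\beta+\|\nabla u\|_2)$. With \eqref{aff}, this bounds the mean oscillation of $\nabla u$ on $B$. On balls of radius larger than $r_\Omega$, the mean oscillation is at most $C\|\nabla u\|_2$. \qed

By Lemma \ref{korn} and \eqref{energy}, the function $\Phi=1+\|\nabla u\|_*$ belongs to $L^1(0,T^*)$. Integrating \eqref{jn} with respect to $\theta$, we find a constant $K$ such that
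\begin{equation}\label{cons}
\int_{\{|\nabla u|>\Phi\}}|\nabla u|\,e^{|\nabla u|/(K\Phi)}dx\le C\Phi,\qquad\|\nabla u\|_4^4\le C\Phi\|\nabla u\|_3^3,\qquad\|\nabla u\|_4\le C\Phi .
\end{equation}

\begin{lemma}\label{lk}
For every finite $k_0\ge2$, we have $\sup_{t<T^*}\|\rho\|_{k_0}<\infty$.
\end{lemma}

\pf We let the exponent decrease in time, in the spirit of the losing estimates of Bahouri and Chemin \cite{BC}. Choose $t_0<T^*$ with $2K\int_{t_0}^{T^*}\Phi\,dt\le1/(2k_0)$, and define $k(t)\in[k_0,2k_0]$ by
\[
\frac1{k(t)}=\frac1{2k_0}+2K\int_{t_0}^t\Phi\,d\tau .
\]
Where $|\nabla u|>\Phi(1+Kk\log_+\rho)$, we have $\rho^k\le e^{|\nabla u|/(K\Phi)}$. So \eqref{cons} gives
\[
\int\rho^k|\nabla u|\,dx\le\Phi\int\rho^k(1+Kk\log_+\rho)\,dx+C\Phi .
\]
Also $|\dv u|\le2|\nabla u|$, and $\rho^k|\log\rho|\le\rho$ for $\rho\le1$. Hence
\begin{align*}
\frac d{dt}\int\rho^k&=k'\int\rho^k\log\rho-(k-1)\int\rho^k\dv u\\
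&\le(k'+2Kk^2\Phi)\int\rho^k\log_+\rho+C\Phi\Big(1+\int\rho^k\Big).
\end{align*}
The first term on the right vanishes by the choice of $k$. Gronwall's inequality and conservation of mass complete the proof. \qed

\noindent{\it Proof of Theorem \ref{t3}.} By Lemma \ref{lk}, $\|P\|_3+\|P\|_4+\|\rho\|_{12}$ is bounded. In case (S) we have $\|u\|_\infty\le C\|\nabla u\|_4\le C\Phi$. Thus \eqref{hf} and \eqref{cons} give
\[
\E'+c\|\nabla\xi\|_2^2\le C\Phi\E+C .
\]
So $\E$ is bounded and $\nabla\xi\in L^2(0,T^*;L^2)$. Since $\|\dot u\|_6\le C\|\nabla\xi\|_2+C\iota\|\nabla u\|_3^2$, we conclude that
\begin{equation}\label{last}
\sup_{t<T^*}\|G\|_3+\int_0^{T^*}\big(\|\dot u\|_6^2+\|\rho\dot u\|_4^2\big)\,dt<\infty .
\end{equation}

We claim that $G\in L^1(0,T^*;L^\infty)$. In cases (C) and (S), $G$ satisfies $\int\nabla G\cdot\nabla\varphi=\int\rho\dot u\cdot\nabla\varphi$ for all $\varphi\in C_c^\infty(\overline\Omega)$; in case (S) this uses $\omega\times n=0$. Therefore
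\[
\|G\|_\infty\le C(\|G\|_3+\|\nabla G\|_4)\le C(\|G\|_3+\|\rho\dot u\|_4),
\]
and the claim follows from \eqref{last}.

In case (D) we have $\nabla u=\partial_nu\otimes n$ on $\partial\Omega$. Hence, on $\partial\Omega$,
\[
|\D_0(u)|^2=\tfrac12|\partial_nu|^2+\tfrac16(\partial_nu\cdot n)^2\ge\tfrac23(\dv u)^2 .
\]
So $\dv u\in L^1(0,T^*;L^\infty(\partial\Omega))$. The particles on $\partial\Omega$ are at rest, and the continuity equation then bounds $\rho$ on $\partial\Omega$. It follows that $G\in L^1(0,T^*;L^\infty(\partial\Omega))$. Since $\Delta G=\dv(\rho\dot u)$, the $W^{1,4}_0$ estimate for the Laplacian and the maximum principle give
\[
\|G\|_\infty\le\|G\|_{L^\infty(\partial\Omega)}+C\|\rho\dot u\|_4 .
\]
This proves the claim in case (D).

Finally, $\nu D_t\log\rho\le-G$ along every trajectory on which $\rho>0$, so $\rho$ is bounded. Together with \eqref{last} and $\Phi\in L^1(0,T^*)$, this contradicts Lemma \ref{lip}. Theorem \ref{t3} is proved, and with it the case $q=\infty$ of Theorem \ref{t1}. \qed

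\end{document}
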